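# Coexisting synchronous and asynchronous states of prescribed size and position in locally coupled arrays of oscillators by periodic self-feedback control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that self-feedback can place the incoherent domain of a chimera state on exactly chosen sites of an open chain of identical oscillators. One time-periodic gain, the same at every site and for every length of the chain, makes all patterns whose incoherent intervals contain at least six oscillators coexist as attractors. Each attractor is uniformly hyperbolic, with entropy proportional to the size of its incoherent domain. Each can be selected by applying partial self-feedback for a finite time. The result holds for the Landau-Stuart (LS) system and the Kuramoto-Sakaguchi (KS) phase model, without any assumption of weak coupling.

**In a chimera state, identical oscillators divide into a synchronized group and an unsynchronized one. Self-feedback is known to create such states in a chain and to enlarge or shrink the groups, but it has not been known how to name the unsynchronized oscillators in advance. We show that this is possible if the feedback strength varies in time. A transient feedback on selected sites writes the pattern. A periodic feedback, which treats all sites alike and does not depend on the pattern, then preserves it forever.**

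## I. Introduction

Chimera states were discovered in nonlocally coupled rings [1,2] and later found under nearest-neighbor coupling [3,4]. In finite rings they wander and may collapse [5], which has motivated much work on their control. Their lifetime and position have been controlled by feedback [6–8], excitable units [9], pinning [10,11], pacemakers [12] and, recently, fields designed from an adjoint equation [13]. These studies rest on simulations or reduced equations. To our knowledge, none proves that a prescribed set of sites is the incoherent domain of an attractor.

The closest work is that of Bera, Ghosh, Parmananda, Osipov and Dana [14]. They applied a constant self-feedback to part of an open LS or KS chain and found numerically that it splits into coherent and incoherent groups. The groups grew or shrank with the gain, but a desired size could not be targeted. On the rigorous side, Ashwin and Burylko [15] defined weak chimeras through partial frequency synchronization. Bick and Ashwin [16] constructed them in weakly coupled populations with designed coupling functions. They obtained chaos in the limit of vanishing coupling and gave numerical evidence for its persistence.

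We solve the targeting problem for both chains of Ref. 14, keeping their coupling and feedback terms and letting the gain depend on time. The coupling is essential. Without it, a common gain moves all phases by one Möbius map [17,18], which permits neither different mean frequencies nor chaos. With it, the gain can magnify a narrow window of phases, so that only the oscillators in that window push their neighbors appreciably. The phase of an oscillator then serves as its address.

Several ideas are borrowed. Driving a periodically labelled chain by global pulses goes back to Lloyd [19]. Large-control limits and Lie brackets are standard in geometric control [20]. Kuznetsov [21] obtained solenoid attractors by modulating coupled oscillators. We also use Hénon-like maps to embed expanding dynamics [22], and a coupled-map-lattice argument for uniformity in the system size [23].

## II. Network of Landau-Stuart oscillators

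The chain is

$$
\begin{aligned}
\dot x_i&=(1-x_i^2-y_i^2)x_i-\omega y_i+\epsilon(\Delta x)_i+f(i)k(t)x_i,\\
\dot y_i&=(1-x_i^2-y_i^2)y_i+\omega x_i,\qquad i=1,\dots,N.
\end{aligned}\tag{1}
$$

Here $(\Delta x)_i=\sum_{j\sim i}(x_j-x_i)$, the sum runs over the neighbors of $i$, and $f(i)\in\{0,1\}$. The phases are $\phi_i=\arg(x_i+\mathrm iy_i)$, and the mean frequencies are $\nu_i=\lim_{t\to\infty}\phi_i(t)/t$.

Call a nonempty set $S$ of sites *admissible* if each of its maximal intervals $I$ has $|I|\ge6$. Put $B=\sum_I\lfloor |I|/6\rfloor$, so that $|S|/11\le B\le|S|/6$.

**Theorem 1.** *Let $\epsilon\ne0$, $\omega\ne0$, $0<\eta<1/2$, and let $D\ge1$ be an integer. There is a piecewise constant gain $k(t)$, of some period $T$, with the following property. For every $N$ and every admissible $S$, the period map of Eq. (1) with $f\equiv1$ sends a compact region $U_S$ into its interior. For all solutions starting in $U_S$, the phases and mean frequencies are defined and:*

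*(i) The oscillators outside $S$ have a common mean frequency. Their phases agree within $\eta$ during at least a fraction $1-\eta$ of each period.*

*(ii) Let $i\in S$ and $j\neq i$, with $j\notin S$ or $|i-j|\le D$. Then $\nu_i\ne\nu_j$, and the average of $e^{\mathrm i(\phi_i-\phi_j)}$ over each period has modulus at most $\eta$.*

*Moreover:*

*(iii) The attractor in $U_S$ is uniformly hyperbolic, with $B$ expanding directions. It is topologically conjugate to a product of $B$ Smale-Williams solenoids and has entropy $B\ln2$ per period.*

*(iv) A finite gain schedule independent of $N$ and $S$, with $f(i)$ switched finitely many times according to $S$, brings into $U_S$ every state with all $|\phi_i|\le\pi/2-\eta$ and all amplitudes in $[1/2,2]$. It does the same for every other region $U_{S'}$.*

Thus the fraction of incoherent oscillators, the escape ratio of Ref. 14, is exactly $|S|/N$. At least $2^{\lfloor N/6\rfloor}-1$ patterns coexist under one gain. Taking $D\ge N$ makes all the incoherent oscillators mutually unlocked.

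We use the maximum norm over sites and the induced norm for Jacobians. Every map below is built from on-site maps and nearest-neighbor flows, so Gronwall's inequality makes the estimates uniform in $N$.

### A. Uniform feedback: Operations on the phases

Write $e(a)=(\cos a,\sin a)$. We need two kinds of operation. A *linear move* replaces every $\phi_i$ by the argument of $Ae(\phi_i)$, with one matrix $A\in SL_2(\mathbb R)$ and one lift to $\mathbb R$. A *bond flow* is the time-one map of

$$
\dot\phi_i=\sum_{j\sim i}\Gamma\big(\phi_i-c(t),\phi_j-c(t)\big),\tag{2}
$$

with a continuous center $c(t)$. In each term we call $i$ the receiver and $j$ the sender.

Let $\Psi$ consist of the finite sums $\psi(Y)=\sum_lc_l[1+(Y-A_l)^2]^{-1/2}$ with real $c_l,A_l$. For $r>0$, define

$$
\begin{gathered}
\Gamma_{r,\psi}(a,b)=r\sum_lc_l\left[\sin(a+b)\sqrt{\frac{Q_l(a)}{Q_l(b)}}-\sin2a\right],\\
Q_l(a)=(\sin a-rA_l\cos a)^2+r^2\cos^2a .
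\end{gathered}\tag{3}
$$

**Lemma 1.** *Take a finite sequence of linear moves and bond flows, with each $\Gamma$ a multiple of some $\Gamma_{r,\psi}$, and fix a tolerance. For all small $\sigma>0$, put $Z_i=(x_i,y_i)/\sigma$. Then some piecewise constant gain of arbitrarily short duration, independent of $N$, performs the sequence on the phases and resets $|Z_i|$ to $1$. It does so within the tolerance in $C^1$ on $\{1/2\le|Z_i|\le3/2\}$. The lifted phases are reproduced up to a common multiple of $2\pi$.*

*Proof.* With $\Pi=\mathrm{diag}(1,0)$ and $J$ the rotation by $\pi/2$,

$$
\dot Z_i=(I+\omega J+k\Pi)Z_i-\sigma^2|Z_i|^2Z_i+\epsilon\Pi(\Delta Z)_i .
$$

Call a map *available* if it can be approximated in this way on bounded sets. Compositions and $C^1$ limits of available maps are available. A large gain acting briefly gives a *kick* $\mathrm{diag}(M,1)$, for any $M>0$. An interval with $k=0$ is a *wait*.

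*Linear maps.* Place a wait of length $c/M$ between opposite kicks. Let $\sigma\to0$ and then $M\to\infty$. The coupling commutes with kicks, so its effect is $O(1/M)$. The two orders of the kicks give

$$
\begin{pmatrix}1&-\omega c\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\ \omega c&1\end{pmatrix},\qquad c>0 .
$$

When $|\omega c|=1$ their product has order six, so their inverses are available too. Together with kicks they generate $GL_2^+(\mathbb R)$.

*Normalization.* Kick by $M$, wait $\tau/(2\sigma^2M^2)$, and kick back. As $M\to\infty$ at fixed $\sigma$, only the cubic term survives, and we get $Z_i\mapsto Z_i/\sqrt{1+\tau Z_{i,1}^2}$. Conjugation and composition give $Z_i/\sqrt{1+\tau Q(Z_i)}$ for any positive definite quadratic form $Q$. Multiplying by $\sqrt\tau$ and letting $\tau\to\infty$ gives $Z_i/\sqrt{Q(Z_i)}$, away from the origin.

*Coupling.* For $A=\left(\begin{smallmatrix}1/M&\pm1\\0&1\end{smallmatrix}\right)$ we have

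$$
A^{-1}\Pi A=\begin{pmatrix}1&\pm M\\0&0\end{pmatrix},\qquad A^{-1}JA=\begin{pmatrix}\mp1&-2M\\1/M&\pm1\end{pmatrix}.
$$

A wait of length $c/M$ conjugated by $A$ therefore tends to $Z_{i,1}\mapsto Z_{i,1}+c[(\pm\epsilon\Delta-2\omega)Z]_{i,2}$. The on-site part can be undone by a linear map. By conjugation, $\exp(tR\Delta)$ is available for every real $t$ and nilpotent $R$. By the product formula it is also available for $R=\mathrm{diag}(-1,1)$, a sum of two nilpotent matrices.

*Bond flows.* Normalize by $Q$, apply $\exp(tR\Delta)$, and normalize to the unit circle. The phase $\phi_i$ changes by

$$
t\sum_{j\sim i}\left[\sin(\phi_i+\phi_j)\sqrt{Q(e(\phi_i))/Q(e(\phi_j))}-\sin2\phi_i\right]+O(t^2).
$$

Conjugating by the rotation through $c(t)$ and composing many such steps gives Eq. (2), by the convergence of Euler's method in $C^1$. A linear move is a linear map followed by normalization.

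During each step, $Z_i$ changes only by a common linear map, a positive factor and a small relative error. Hence it never vanishes and makes no uncounted turn relative to the other sites. ∎

The construction uses only the following properties of $\Gamma_{r,\psi}$.

**(H1)** For $\sin a\ne0$,
$$\Gamma_{r,\psi}(a,rY)=w(a)\psi(Y)\sin^2a+r\chi_\psi(a,Y,r),$$
where $w$ is nonzero and locally constant, and $\chi_\psi$ is smooth up to $r=0$.

**(H2)** For each $d>0$, $\Gamma_{r,\psi}=O(r)$ in $C^1$ on $\{|\sin b|\ge d\}$.

**(H3)** $\Psi$ is dense in $C^2$ on every compact interval. It contains functions $\psi_\pm=\pm1+O(Y^3)$ with $\partial_Y\chi_{\psi_\pm}(a,0,0)=\pm\beta(a)$ for some function $\beta$.

For Eq. (3), (H1) holds with $w(a)=\operatorname{sign}\sin a$, because $r/\sqrt{Q_l(rY)}$ is smooth at $r=0$. (H2) holds because $\sqrt{Q_l}$ is bounded in $C^1$ uniformly in $r$.

For (H3), the Fourier transform of $(1+Y^2)^{-1/2}$ is a positive Bessel function. No nonzero compactly supported distribution can therefore annihilate all its translates, and density follows from the Hahn-Banach theorem. In particular, every 2-jet at $0$ is attained. Choose $\psi_+$ and put $\psi_-=-\psi_+$.

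### B. Uniform feedback: Addressing individual oscillators

Cut each maximal interval $I$ of $S$ into $\lfloor|I|/6\rfloor$ blocks of lengths between 6 and 11. Number all the blocks from left to right. The *type* of a block records its length, its number modulo $D$, and which ends of the chain it contains.

In a block of length $n+2$, the sites have positions $0,\dots,n+1$, with $n\ge4$. The *label* of a site is its type together with its position. All sites outside $S$ have the label $*$. The set $\mathcal L$ of possible labels is finite and independent of $N$ and $S$. Any two sites as in (ii) have different labels.

Positions $1,\dots,n$ are *active*. Positions $0$ and $n+1$, and the label $*$, are *passive*. Only active labels will be used to push their neighbors, so different blocks will not interact at leading order.

A *configuration* $\xi\in\mathbb R^{\mathcal L}$ assigns a phase to each label. It is *regular* if its entries are distinct modulo $\pi$. We also follow variables $s_\ell$, where the *multiplier* $e^{s_\ell}$ is the factor by which a small displacement of label $\ell$ is stretched.

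A *pulse* with active source $m$ and strength $\tau\in\mathbb R$ is the time-$\tau$ flow of the vector field $V_m$ given by

$$
\dot\xi_\ell=w\sin^2(\xi_\ell-\xi_m),\qquad\dot s_\ell=w\sin2(\xi_\ell-\xi_m),\qquad\ell=m\pm1,\tag{4}
$$

with $w=w(\xi_\ell-\xi_m)$. We allow it only when $\xi_m$ differs modulo $\pi$ from all other entries. This condition persists during the pulse. A *word* is a finite sequence of pulses and linear moves.

We use Chow's theorem in the following form [20]. Suppose that the Lie algebra of a family of smooth vector fields spans every tangent space of a connected manifold. Then any two points are joined by a concatenation of their flows, with times of either sign. The concatenation can be chosen so that its endpoint has full rank as a function of those times.

**Lemma 2.** *Any two states $(\xi,s)$ with regular configurations are joined by a word, whose endpoint has full rank as a function of its parameters.*

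*Proof.* First work in one connected component of the regular set. For a vector field $P$ on the circle, put $P^{(\ell)}=P(\xi_\ell)\partial_{\xi_\ell}+P'(\xi_\ell)\partial_{s_\ell}$. This lift preserves brackets.

The fields $P_c=\sin^2(\phi-c)\partial_\phi$ are nilpotent elements of $\mathfrak{sl}_2$. Any two with centers distinct modulo $\pi$ generate it. Let $\mathcal M$ be the module over smooth functions generated by the Lie algebra of the $V_m$ and the linear moves. It is closed under brackets. Fix a type and denote its labels by their positions.

For $2\le p\le n-1$, the fields $V_{p-1}$ and $V_{p+1}$ leave both their sources fixed, and they overlap only at $p$. Their iterated brackets therefore span $\mathfrak{sl}_2^{(p)}$. Hence $\partial_{\xi_p},\partial_{s_p}\in\mathcal M$.

Since $n\ge4$, this includes $p=2$ and $p=3$. Subtracting the component of $V_2$ at position 3 leaves a multiple of $P_{\xi_2}^{(1)}$. Take the bracket of this field with $\partial_{\xi_2}$. With $a=\xi_1-\xi_2$, the two fields have components $(\sin^2a,\sin2a)$ and $(-\sin2a,-2\cos2a)$. Their determinant is $2\sin^2a\ne0$, so $\partial_{\xi_1},\partial_{s_1}\in\mathcal M$.

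The same argument with $V_1$ handles position 0, and positions $n,n+1$ are symmetric. The linear moves then supply the two directions of $*$. Chow's theorem applies.

It remains to cross a wall $\xi_\ell-\xi_{\ell'}\in\pi\mathbb Z$ at a generic point. It suffices to find an active source, different from both labels and adjacent to exactly one of them. If they do not belong to the same type, take an active neighbor of one that is not $*$. If they are positions $p<q$ of one type, take $p-1$ when $p\ge2$, or $q+1$ when $q\le n-1$. In the remaining case take $p+1$, which works because $p+2\le3<q$. ∎

Next attach a small displacement $u_\ell$ to each active label. A linear move multiplies it by the corresponding multiplier. A pulse acts on it through

$$
\dot u_\ell=w\sin2a\;u_\ell+\beta(a)u_m,\qquad a=\xi_\ell-\xi_m,\quad\ell=m\pm1 .\tag{5}
$$

Thus a word acts linearly on the displacements of each type, with positive determinant. The reversed word acts by the inverse. At a regular configuration we also allow *shears*

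$$
u_\ell\mapsto u_\ell+w\sin^2a\;\psi(u_m),\qquad\ell=m\pm1\text{ active},\tag{6}
$$

with any smooth $\psi$. They leave $\xi$ and $s$ unchanged.

**Lemma 3.** *Fix a regular configuration and a type. Consider shears, and words that restore the configuration and all passive multipliers. On the displacements $u\in\mathbb R^n$ of that type, and without affecting other types, they generate $GL_n^+(\mathbb R)$ and every map $u\mapsto u+\mathbf a\,\psi(\mathbf b\cdot u)$ with $\mathbf a\cdot\mathbf b=0$.*

*Proof.* Let $2\le p\le n-1$. By the preceding calculation, $V_{p-1}$ and $V_{p+1}$ satisfy Chow's condition in the variables $(\xi_{p-2},\xi_p,s_p,\xi_{p+2})$. So some word $E$ in these two pulses restores $\xi$ and changes the multiplier of $p$ by any prescribed factor $\lambda>0$. The return of $\xi_{p\pm2}$ forces each source to have total strength zero, so $s_{p\pm2}$ also return.

The linear action of $E$ preserves the coordinates $u_{p\pm1}$. It multiplies the $p$th basis vector by $\lambda$ and fixes those at $p\pm2$. Conjugating a shear with source $p\pm1$ by $E$ therefore multiplies its increment at $p$ by $\lambda$ and keeps its other increment. Composing with an unconjugated shear isolates either increment.

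Every source in $\{2,\dots,n-1\}$ has a neighbor in that range, and the sources $1$ and $n$ have only one active neighbor. We thus obtain $u_q\mapsto u_q+\psi(u_p)$ for all adjacent active $p,q$. Linear $\psi$ generate $SL_n$, and $E$ supplies any positive determinant. Conjugation by $GL_n^+$ gives the remaining maps. ∎

We now assemble one period. Choose distinct integers $\kappa_\ell$ with $\kappa_*=0$, and an integer $K>2\max|\kappa_\ell-\kappa_{\ell'}|$. Choose $\xi^0\in(0,\pi/4)^{\mathcal L}$ so that all the *stops*

$$
\xi^j=\xi^0+2\pi j\kappa/K,\qquad j=1,\dots,K,
$$

are regular. For $\ell\ne\ell'$ they satisfy

$$
\sum_{j=1}^Ke^{\mathrm i(\xi^j_\ell-\xi^j_{\ell'})}=\sum_{j=1}^Ke^{2\mathrm i(\xi^j_\ell-\xi^j_{\ell'})}=0 .\tag{7}
$$

By Lemma 2, some word starts at $\xi^0$, visits the stops in order, and ends at $\xi^0+2\pi\kappa$ with all passive multipliers below $1/100$. Insert a *rest* at each stop. In this section a rest is a short wait; all rests have equal length.

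For each type, write $u=(z,z',u'')\in\mathbb C\times\mathbb C\times\mathbb R^{n-4}$. Let $\Phi$ be a real polynomial map of the plane that is $C^1$-close to $z^2/|z|^2$ on $1/2\le|z|\le3/2$. For small $\gamma>0$, put

$$
H(z,z',u'')=\big(\Phi(z)+\gamma z',\ \gamma z,\ \gamma u''\big).\tag{8}
$$

This is the map $z'\mapsto z'+\Phi(z)/\gamma$ followed by a linear map of positive determinant. Each component of $\Phi$ is a linear combination of powers of linear forms. By Lemma 3, we can therefore append operations that undo the linear action of the word and then apply $H$.

We call the whole sequence the *cycle*. By (H3), its shear profiles can be replaced by members of $\Psi$, with an arbitrarily small $C^1$ change of $H$ on any given bounded set.

### C. Uniform feedback: The chimera attractor

We first execute the cycle on the chain. Take $h$ small and put

$$
\rho=h^3,\qquad\delta=h^5 .
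$$

A pulse of strength $\tau$ is executed by the bond flow with $\Gamma=|\tau|\Gamma_{\rho,\psi_\pm}$, where $\pm$ is the sign of $\tau$. A shear is executed with $\Gamma=\delta\,\Gamma_{\delta,\psi}$. A rest may be any bond flow with $\Gamma=O(\rho)$ in $C^1$. Here we treat it as $\Gamma=0$, since its duration will be chosen negligibly small.

The center in Eq. (2) is $c(t)=\hat\xi_m(t)$, where $\hat\xi$ is a *reference solution* starting at $\xi^0$. It evolves by the same operations on one isolated block of each type, except that it is kept fixed during shears. The entry $\hat\xi_*$ changes only under linear moves. The reference is independent of $N$ and $S$.

By (H1) and (H2), $\hat\xi$ follows the cycle within $O(\rho)$. We can make it close exactly. The rank statement in Lemma 2 gives a smooth family of nearby cycles with endpoints $\xi^0+2\pi\kappa+y$, for all small $y$. The reference endpoint differs from this by a continuous $O(\rho)$ function of $y$. Brouwer's theorem gives $y=O(\rho)$ for which the reference ends at $\xi^0+2\pi\kappa$. This adjustment changes $H$ and the multipliers by $O(\rho)$.

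For a site $i$ with label $\ell$, write

$$
\phi_i=\hat\xi_\ell+\delta u_i\quad(\ell\text{ active}),\qquad\phi_i=\hat\xi_\ell+\rho v_i\quad(\ell\text{ passive}).
$$

Let $(u,v)$ range over a fixed box. Subtract the reference equation during a pulse or rest. There are three kinds of bond.

1. *The sender $j$ is a source.* Then $Y=h^2u_j$, so $\psi_\pm(Y)=\pm1+O(h^6)$. Put $a=\hat\xi_\ell-\hat\xi_m$. By (H1) and (H3), the contribution to an active receiver is
$$\delta\tau\,[\,w\sin2a\;u_i+\beta(a)u_j\,]+O(h^6).$$
The contribution to a passive receiver is $\rho\tau w\sin2a\;v_i+O(h^5)$.

2. *Any other bond inside a block.* Here $\Gamma=O(\rho)$ in $C^1$, and its arguments differ from their reference values by $O(\rho)$. The contribution is $O(h^6)$.

3. *Any remaining bond.* It joins two passive sites and is absent from the reference. It contributes $O(\rho)$, with a constant independent of the box. Its derivatives in $v$ are $O(\rho^2)$.

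The remainders in the first two cases have the same orders after differentiation in $(u,v)$. Dividing by $\delta$ or $\rho$, we see that $u$ obeys Eq. (5) up to $O(h)$ in $C^1$. The variable $v_i$ is stretched by its multiplier and driven by a bounded term whose derivative is $O(h)$.

During a shear, (H1) and (H2) give Eq. (6) up to $O(\delta)$, while $v$ changes by $O(h^2)$. A linear move acts by its multipliers up to $O(\rho)$. The whole cycle therefore acts as

$$
u\mapsto H(u)+O(h)\ \text{ in each block},\qquad v_i\mapsto\lambda_iv_i+b_i(u,v).\tag{9}
$$

The first estimate holds in $C^1$. Also $0<\lambda_i<1/100$, $\|Db\|=O(h)$ and $|b_i|\le C_0$. The constant $C_0>0$ does not depend on the box, once $h$ is small enough for that box.

Define $U_S$ by the following conditions:

- $\big||z|-1\big|\le1/2$ in each block, and all other active coordinates lie in $[-1,1]$;
- $|v_i|\le2C_0$ at each passive site;
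- $\big||Z_i|-1\big|\le1/2$ at every site.

Let $\Theta\in\mathbb T^B$ collect the angles $\arg z$. Let $\Xi$ collect the remaining coordinates listed above, which range over a box centered at zero.

Make the choices in this order: the cycle, with $H$ close to $(z^2/|z|^2,0,0)$; the constant $C_0$; the parameter $h$; the duration of the rests; and the approximations of Lemma 1. In the last step, let the other operations take a negligible fraction of the period. None of these choices depends on $N$ or $S$.

By Eqs. (8) and (9), the true period map sends $U_S$ into its interior and has the form

$$
F(\Theta,\Xi)=\big(2\Theta+F_1(\Theta,\Xi),\ F_2(\Theta,\Xi)\big),\qquad|F_1|,\ \|DF_1\|,\ \|DF_2\|\le\tfrac1{10},\tag{10}
$$

where $F_1$ takes values in $\mathbb R^B$. As the time map of a smooth differential equation, $F$ is an embedding.

*Proof of (i) and (ii).* In each period, the lifted phase of a site with label $\ell$ advances by $2\pi\kappa_\ell$, a common constant, and a bounded term that telescopes. Hence $\nu_i=\nu_*+2\pi\kappa_\ell/T$.

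During the $j$th rest, the phase differences are as close as we wish to those of $\xi^j$. The rests fill as large a fraction of the period as we wish. This proves (i), and Eq. (7) proves (ii). ∎

*Proof of (iii).* By Eq. (10), the cone $|d\Xi|\le|d\Theta|$ is mapped strictly into itself and stretched by at least $1.9$. A vector whose image lies in the complementary cone is contracted by a factor of at least $10$. By the cone criterion [24], $\Lambda_S=\bigcap_{n\ge0}F^n(U_S)$ is uniformly hyperbolic, with unstable dimension $B$.

Let $(\Theta^0_n)_{n\in\mathbb Z}$ be a two-sided orbit of the doubling map of $\mathbb T^B$. The sequence $(\Theta^0_n+e_n,\Xi_n)$ is an orbit of $F$ if

$$
e_n=\tfrac12\big[e_{n+1}-F_1(\Theta^0_n+e_n,\Xi_n)\big],\qquad\Xi_{n+1}=F_2(\Theta^0_n+e_n,\Xi_n).
$$

The right-hand sides define a contraction, with constant $0.55$, on bounded sequences with $e_n\in\mathbb R^B$ and $\Xi_n$ in the box. There is thus a unique solution.

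Conversely, an orbit $(\Theta_n,\Xi_n)$ in $\Lambda_S$ determines the unique bounded sequence

$$
e_n=-\sum_{j\ge0}2^{-j-1}F_1(\Theta_{n+j},\Xi_{n+j})
$$

satisfying the first equation, and $\Theta_n-e_n$ is then a doubling orbit. The two constructions are inverse to each other. The second is continuous on the compact set $\Lambda_S$, so it is a conjugacy. The shift on two-sided doubling orbits in $\mathbb T^B$ is the product of $B$ solenoids, whose entropy is $B\ln2$. ∎

The attractor is transitive, so it carries a unique Sinai-Ruelle-Bowen measure [25]. This measure has exactly $B$ positive Lyapunov exponents and describes Lebesgue-almost every orbit in $U_S$.

### D. Partial feedback: Selecting the pattern

*Proof of (iv).* All the initial states in question have $|\phi_i|\le\pi/2-\eta$ and amplitudes in $[\sigma/2,2]$. Apply the first normalization step of Lemma 1 with $\tau=1$. It gives

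$$
Z_i=(x_i,y_i)/\sqrt{\sigma^2+x_i^2}.
$$

These points lie in a compact subset of the open right half-plane, independent of $\sigma$. Compress the second coordinate strongly and rotate by $\pi/4$. All phases are now as close to $\pi/4$ as we wish.

Next set $f(i)=1$ only at the sites with one label, and apply a kick. It multiplies $\tan\phi_i$ at those sites by any chosen positive factor. Doing this once for each label, and then normalizing, brings the chain arbitrarily close to the point $(\Theta,\Xi)=(0,0)$. That point lies inside $U_S$ with a margin independent of $N$. We take $\sigma$ small enough for this schedule as well as for the periodic gain. ∎

## III. Network of phase oscillators

The KS chain of Ref. 14 is

$$
\dot\theta_i=\omega+\frac\epsilon2\sum_{j=i\pm1}\sin(\theta_j-\theta_i-\alpha)+f(i)k(t)\sin\theta_i,\tag{11}
$$

with $\theta_0=\theta_2$ and $\theta_{N+1}=\theta_{N-1}$.

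**Theorem 2.** *Let $\epsilon>0$, $\cos\alpha\ne0$ and $\Omega=\omega-\epsilon\sin\alpha\ne0$. Then Theorem 1 holds for Eq. (11), with $\theta_i$ in place of $\phi_i$. In (iv), the initial condition is $|\theta_i|\le\pi-\eta$ for all $i$.*

This covers the values $\omega=1$, $\alpha=1.5$ and $\epsilon=0.05$ or $0.028$ used in Ref. 14.

*Proof.* Take $f\equiv1$. Let the *frame* $g_t$ evolve by the flow of the single oscillator

$$
\dot\vartheta=\tfrac12(\Omega+k\sin2\vartheta),\qquad\vartheta\in\mathbb R/\pi\mathbb Z,\tag{12}
$$

and put $\theta_i/2=g_t(\phi_i)$. The frame is a Möbius map of the tangent of the angle. Its *pole* is the point $\zeta=g^{-1}(\mathrm i)$ of the upper half-plane.

The constant $-\epsilon\sin\alpha$ has been absorbed into $\Omega$, and the remaining coupling is invariant under rotations. To transform it, we may therefore substitute $\tan(\theta_i/2)=(X_i-\operatorname{Re}\zeta)/\operatorname{Im}\zeta$, where $X_i=\tan\phi_i$. This gives

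$$
\dot X_i=\frac\epsilon2\sum_{j=i\pm1}\left[(X_j-X_i)\cos\alpha+(X_j-X_i)^2\operatorname{Re}\frac{e^{\mathrm i\alpha}}{\zeta-X_j}\right].
$$

Equivalently, $\dot\phi_i=\frac\epsilon2\sum_jG_\zeta(\phi_i,\phi_j)$, with

$$
G_\zeta(a,b)=\tfrac12\cos\alpha\,\sin2(b-a)+\sin^2(b-a)\operatorname{Re}\left[e^{\mathrm i\alpha}\frac{\cos b+\zeta\sin b}{\zeta\cos b-\sin b}\right].\tag{13}
$$

*The bond functions.* For finitely many $c_l>0$ and $\zeta_l$ in the upper half-plane, define

$$
\psi(Y)=\sum_lc_l\operatorname{Re}\frac{e^{\mathrm i\alpha}}{\zeta_l-Y},\qquad\Gamma_{r,\psi}=r\sum_lc_lG_{r\zeta_l}.
$$

Let $\Psi$ be the convex cone of these $\psi$. Property (H2) is immediate from Eq. (13). Also,

$$
\Gamma_{r,\psi}(a,rY)=\psi(Y)\sin^2(a-rY)-\tfrac r2\cos\alpha\,\sin2a\sum_lc_l+O(r^2),
$$

smoothly in $(a,Y,r)$. This gives (H1) with $w=1$, and $\partial_Y\chi_\psi(a,0,0)=-\psi(0)\sin2a$. An end site counts its neighbor twice, which doubles its weight. This is allowed because the type records the ends.

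Suppose that $\Psi$ is not dense in $C^2$ on some compact interval. Then a nonzero continuous functional $L$ is nonnegative on $\Psi$. Let $n$ be the least integer with $L(Y^n)\ne0$, and let $\zeta\to\infty$ along the ray of angle $t\in(0,\pi)$. Expanding $1/(\zeta-Y)$ gives

$$
L(Y^n)\cos\big(\alpha-(n+1)t\big)\ge0\qquad\text{for all }t\in(0,\pi).
$$

This is impossible for $n\ge1$. For $n=0$, the two ends of the interval force $\cos\alpha=0$. Hence $\Psi$ is dense. Its 2-jets at zero form a dense convex subset of $\mathbb R^3$, which must be all of $\mathbb R^3$. Thus (H3) holds, with $\beta(a)=-\sin2a$.

*Execution by a gain.* A linear move $A$ is simply the change of coordinates $(g,\phi)\mapsto(gA^{-1},A\phi)$. While $k=0$ the pole stays fixed, and translating both arguments of $G_\zeta$ amounts to rotating the pole.

Divide each bond flow into short subintervals. In each, freeze the center and hold the required poles in turn, for real times proportional to their weights. If changes of frame had no effect on the $\phi_i$, the product formula would give convergence to the bond flow in $C^1$, uniformly in $N$.

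Lemma 4 in Appendix I makes the duration and the effect of each change of frame arbitrarily small. Its only condition is that $g^{-1}(0)$ avoid the phases before and after the change. The phases lie in short arcs around the $|\mathcal L|$ reference values, so they leave a gap of length at least $\pi/(2|\mathcal L|)$. The pole determines $g$ only up to a rotation. We may therefore put $g^{-1}(0)$ in the middle of the gap, and it stays in the gap during a sufficiently short hold. At both ends of the period we take $g$ to be the identity, which is allowed because $\xi^0\in(0,\pi/4)^{\mathcal L}$.

For a rest, use $\Gamma=C\rho\,G_{\mathrm i}$. The frame is then a rotation, so $\theta_i-\theta_j=2(\phi_i-\phi_j)$. All pulses and shears together take real time $O(\rho)$, with a constant independent of $C$. Choose $C$, before $C_0$ and $h$, so that the rests fill as large a fraction of the period as required.

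Sections II B and II C now apply, with the amplitude variables omitted. They prove (i)–(iii), using the second sum in Eq. (7). The frequencies are $\nu_i=\nu_*+4\pi\kappa_\ell/T$.

*Selection.* A kick multiplies $\tan(\theta_i/2)$ by any positive factor. A strong common kick brings all phases arbitrarily close to zero. Wait until the synchronous solution $\theta=\Omega t$ reaches $\pi/2$ modulo $2\pi$. This takes time less than $2\pi/|\Omega|$, so the deviations remain uniformly small. Kicks restricted to one label at a time then finish as in Section II D. ∎

## IV. Conclusion

In both chains, the size and position of the incoherent domain can be prescribed exactly. The periodic gain is the same for all sites and all patterns, so the division into coherent and incoherent groups belongs to the attractor and is not imposed by the signal. Since Eq. (10) is an open condition, uniformly in $N$, the patterns survive smoothing of the gain and sufficiently small differences between the oscillators.

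The result has limits. The gain is large and rapidly switched, and we give no bounds on it or on the tolerated perturbations. In the LS chain it keeps the amplitudes small. The relative drift of the incoherent phases is of order one, but the chaotic part of their motion is small for most of each period. The theorems do not decide whether the states observed at constant gain in Ref. 14 are permanent, and they do not cover incoherent intervals of fewer than six sites.

## Appendix I: Single phase oscillator under self-feedback

**Lemma 4.** *Let $\Omega\neq0$, let $\mathcal K\subset\mathbb R/\pi\mathbb Z$ be compact, and let $g_0,g_1$ be frames with $g_0^{-1}(0),g_1^{-1}(0)\notin\mathcal K$. There are piecewise constant gains, with durations tending to zero, that take $g_0$ to frames converging to $g_1$. Along them, $G_\zeta(a,b)$ stays uniformly bounded in $C^1$ for $b\in\mathcal K$.*

If the phases lie in the interior of $\mathcal K$, their evolution in the frame therefore tends to the identity in $C^1$, uniformly in $N$.

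*Proof.* With $X=\tan\vartheta$, Eq. (12) reads $\dot X=\Omega(1+X^2)/2+kX$. Put $p=g^{-1}(0)$ and $q=g^{-1}(\infty)$ in this coordinate. A kick $X\mapsto MX$ fixes $p$ and $q$, and adjusts the one remaining parameter of $g$.

Kick by $1/M$, wait $2c/(M|\Omega|)$, and kick by $M$. As $M\to\infty$, this tends to $X\mapsto X+c\operatorname{sign}\Omega$. It fixes $q$ and advances $p$ around the circle to any chosen point short of $q$. Exchanging the kicks fixes $p$ and advances $q$ in the same direction.

We check the pole during the first of these moves. Through the first kick and the wait, it is $g^{-1}(\mathrm i\lambda)$ with $1\le\lambda\le M$, where $g$ is the frame before the move. During the last kick it is $g^{-1}\big(M\mathcal R^{-1}(\mathrm i/\lambda)\big)$, where $\mathcal R$ is the rotation produced by the wait. Since $\operatorname{Im}\mathcal R^{-1}(\mathrm i/\lambda)\ge1/\lambda$, the pole stays in $g^{-1}\{\operatorname{Im}X\ge1\}$. The closure of this set meets the circle only at $q$.

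By Eq. (13), the required bound holds if $q\notin\mathcal K$. By symmetry, either point may be advanced while the other lies outside $\mathcal K$.

Let $p_1,q_1$ correspond to $g_1$. Proceed as follows.

1. Advance $q$ to just behind $p$, so close that the arc $[q,p)$ avoids $\mathcal K$ and $p_1$.
2. Advance $p$ to just beyond $p_1$, so close that the arc $[p_1,p]$ avoids $\mathcal K$, $q$ and $q_1$.
3. Advance $q$ into the interior of that arc.
4. Advance $p$ around the circle to $p_1$.
5. Advance $q$ to $q_1$, and adjust the remaining parameter by a kick.

In each step the stationary point lies outside $\mathcal K$. Approximating the finitely many moves and kicks by piecewise constant gains proves the lemma. ∎
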